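# Free and cofree Hopf algebras without a grading

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Foissy proved that a graded, connected, free and cofree Hopf algebra is self-dual. We remove the grading and replace cofreeness by a necessary and sufficient condition. A connected, free, noncommutative Hopf algebra has a non-degenerate Hopf pairing over some extension of the base field if, and only if, its Lie algebra of infinitesimal characters satisfies no polynomial identity. Cofreeness implies this condition, and the pairing can be chosen symmetric. No extension is needed over $\mathbb C$ in countable dimension, nor over any field for cofree Hopf algebras with a triangular system of free generators. The latter are determined by their dimension if it is uncountable, or if infinitely many of the generators are primitive.

KEYWORDS. Connected Hopf algebras; Hopf pairings; polynomial identities.

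AMS CLASSIFICATION. 16T05, 16T30, 16S10.

**Contents.** 1. Cofreeness and polynomial identities. 2. Self-duality of free Hopf algebras. 3. Triangular Hopf algebras.

## Introduction

Many Hopf algebras of combinatorics are tensor algebras and tensor coalgebras at once. The standard example is the Hopf algebra $\mathbf{FQSym}$ of permutations [AS]. Foissy [F1] studied those that are graded and connected, with finite-dimensional components, in characteristic $\neq2$. He showed that they carry a non-degenerate symmetric Hopf pairing and are determined by their Poincaré–Hilbert series. In characteristic zero he also obtained non-graded isomorphisms between the usual examples. His proofs count dimensions degree by degree.

Related later work also starts from a grading. This is the case for the freeness of the Lie algebra of primitive elements [F2], and for the study of free cocommutative Hopf algebras in [AGGSZ]. Yu and Zhou [YZ] proved that all Hopf subalgebras of a graded connected free Hopf algebra are free, and that all quotients of a graded connected cofree one are cofree. So the image of any Hopf algebra endomorphism of $\mathbf{FQSym}$ is free and cofree, although it need not inherit the grading. This raises three questions:

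1. Does self-duality of free and cofree Hopf algebras hold without a grading?
2. Exactly which connected free Hopf algebras are self-dual?
3. What remains of the classification?

Let $L(H)$ be the Lie algebra of infinitesimal characters of $H$. Theorem 8 answers question 2: *a connected, free, noncommutative Hopf algebra $H$ becomes self-dual over an extension of the base field if, and only if, $L(H)$ satisfies no polynomial identity.* There is no restriction on the characteristic or the dimension. Cofreeness implies this condition (proposition 5). In particular, *every complex free and cofree Hopf algebra of countable dimension has a non-degenerate symmetric Hopf pairing* (corollary 9). Instead of counting dimensions, we construct a generic pairing as a formal series and study its lowest term.

The last section deals with triangular Hopf algebras, in which the reduced coproduct of each free generator involves only earlier generators. This class contains the graded connected free Hopf algebras and all their Hopf subalgebras. Here we obtain pairings over any base field (theorem 15). Concerning question 3, a triangular cofree Hopf algebra is determined by its dimension, and admits a grading, if this dimension is uncountable or if infinitely many of its generators are primitive (theorem 17).

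Our pairings need not be homogeneous when $H$ happens to be graded. This cannot be avoided, since the criterion covers graded Hopf algebras that are not cofree. We do not obtain a complete classification, nor self-duality over every base field outside the triangular case.

**Notations.**

1. $K$ is an arbitrary field. For a Hopf algebra $H$ we write $H^+=\operatorname{Ker}\varepsilon$, $H^{+2}=H^+H^+$ and $\Delta(h)=\sum h_1\otimes h_2$. For $h\in H^+$, we put $\tilde\Delta(h)=\Delta(h)-h\otimes1-1\otimes h$. The full dual $H^*$ is an algebra for convolution.
2. The iterates of $\tilde\Delta$ are $\tilde\Delta^{(n)}:H^+\to(H^+)^{\otimes(n+1)}$, and $H_{(n)}=K\oplus\operatorname{Ker}\tilde\Delta^{(n)}$. We call $H$ *connected* if $H=\bigcup H_{(n)}$. Note that $\tilde\Delta(H_{(n)}\cap H^+)\subseteq H_{(n-1)}\otimes H_{(n-1)}$.
3. $H$ is *free* if $H=K\langle X\rangle$ as an algebra; we always take $X\subseteq H^+$. It is *cofree* if, as a coalgebra, it is a tensor coalgebra $coT(W)$ with deconcatenation. It is then connected.
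4. Let $R$ be a commutative $K$-algebra. An $R$-valued *Hopf pairing* on $H$ is a bilinear map $\beta:H\times H\to R$ with $\beta(1,-)=\beta(-,1)=\varepsilon$ and
$$\beta(ab,c)=\sum\beta(a,c_1)\beta(b,c_2),\qquad \beta(a,cd)=\sum\beta(a_1,c)\beta(a_2,d).\tag{1}$$
We call $H$ *self-dual* if it has a non-degenerate $K$-valued Hopf pairing.

## 1. Cofreeness and polynomial identities

### 1.1. Cocycles

A *cocycle* of $H$ is an element $c\in H^+\otimes H^+$ such that $(\tilde\Delta\otimes Id)(c)=(Id\otimes\tilde\Delta)(c)$. The *coboundaries* are the elements of $\tilde\Delta(H^+)$. By the cobar resolution, the space of cocycles modulo coboundaries is $\operatorname{Ext}^2(K,K)$ in the category of $H$-comodules.

The first point below is standard. For graded $H$, the second is contained in [YZ, Theorem B]. Its proof uses a comodule argument of Milnor and Moore [MM]; see also [Ma].

**Lemma 1.** *Let $H$ be a connected Hopf algebra.*

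1. *Assume that every cocycle is a coboundary, and let $(w_i)$ be a basis of $Prim(H)$. There are elements $e_u\in H^+$, indexed by the non-empty words in the indices $i$, such that*
$$e_i=w_i,\qquad\tilde\Delta(e_u)=\sum_{u=u'u'',\ u',u''\ne\emptyset}e_{u'}\otimes e_{u''}.$$
*Any such family, together with $1$, is a basis of $H$. So $H$ is cofree.*
2. *If $H$ is cofree and $\pi:H\to C$ is a surjective Hopf algebra morphism, then every cocycle of $C$ is a coboundary. So $C$ is cofree.*

**Proof.** 1. By induction on the length $|u|$, the required value of $\tilde\Delta(e_u)$ is a cocycle, so $e_u$ exists. The map $\tilde\Delta^{(n-1)}$ embeds $H_{(n)}/H_{(n-1)}$ in $Prim(H)^{\otimes n}$. It sends the $e_u$ with $|u|=n$ to a basis of this space.

2\. Give $H$ the $C$-coaction $\rho=(Id\otimes\pi)\Delta$, and put $B=\{b\in H\mid\rho(b)=b\otimes1\}$. Choose a linear projection $r:H\to B$. Then $\theta=(r\otimes Id)\rho:H\to B\otimes C$ is a comodule morphism, and $\theta(b)=b\otimes1$ for $b\in B$. As $C$ is connected, every non-zero subcomodule of $H$ meets $B$ non-trivially. So $\theta$ is injective. For $b\in B$ and $h\in H_{(n)}\cap H^+$,
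$$\theta(bh)\in b\otimes\pi(h)+B\otimes\pi(H_{(n-1)}).$$
By induction on $n$, $\theta$ is surjective. Hence $H$ is an injective $C$-comodule.

If $H=coT(W)$, then $H/K\cong W\otimes H$ as a right $H$-comodule. So $0\to K\to H\to W\otimes H\to0$ is an injective resolution of $K$ over $C$, and $\operatorname{Ext}^2_C(K,K)=0$. $\Box$

**Lemma 2.** *Let $H$ be cofree, $w_1,w_2\in Prim(H)$ and $\xi_1,\xi_2\in H^*$, with $\xi_i(1)=0$ and $\xi_i(w_j)=\delta_{i,j}$. Then $\xi_1,\xi_2$ freely generate a subalgebra of $H^*$.*

**Proof.** Complete $w_1,w_2$ to a basis and apply lemma 1. For a word $v$ in $\{1,2\}$, let $\xi_v$ be the corresponding product. Put $e_\emptyset=1$. Then $\xi_v(e_u)=0$ if $|v|>|u|$, and $\xi_v(e_u)=\delta_{u,v}$ if $u$ is a word in $\{1,2\}$ of length $|v|$. Evaluating a non-trivial relation $\sum c_v\xi_v=0$ on $e_u$, with $u$ shortest such that $c_u\ne0$, gives a contradiction. $\Box$

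### 1.2. Identities of infinitesimal characters

Let $L(H)$ be the Lie subalgebra of $H^*$ formed by the linear forms vanishing on $K+H^{+2}$. If $H=K\langle X\rangle$, these forms take arbitrary values on $X$. For $x\in X$, let $x^*\in L(H)$ be given on $X$ by $x^*(y)=\delta_{x,y}$. For $Y\subseteq X$, let $L_Y$ be the space of elements of $L(H)$ vanishing on $Y$.

**Definition 3.** A subspace $N\subseteq H^*$ *satisfies an identity* if some non-zero multilinear polynomial of $K\langle y_1,\dots,y_d\rangle$ vanishes on $N^d$.

**Lemma 4.** *Let $H=K\langle X\rangle$ be a connected Hopf algebra.*

1. *$L(H)$ satisfies an identity if, and only if, it satisfies a non-zero multilinear Lie identity.*
2. *An identity of $L(H)$ holds in $L(F\otimes H)$ for any field extension $F$ of $K$.*
3. *A Lie subalgebra of $H^*$ satisfies no identity if it contains two elements that freely generate an associative algebra.*
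4. *If $L(H)$ satisfies no identity, neither does $L_Y$, for any finite $Y\subseteq X$.*

**Proof.** 1. A Lie polynomial is an associative polynomial, which gives one implication. Conversely, the formula $(\varphi\triangleright\eta)(h)=\sum\varphi(h_1S(h_3))\eta(h_2)$ makes $H^*$ a left $H^*$-module, and $\xi\triangleright\eta=[\xi,\eta]$ for $\xi\in L(H)$. So if $f$ is an identity of $L(H)$, then so is the Lie polynomial $f(\operatorname{ad}y_1,\dots,\operatorname{ad}y_d)(y_0)$. It is non-zero, because its terms ending with $y_0$ add up to $fy_0$.

2\. For fixed $h\in H$, the scalar $f(\xi_1,\dots,\xi_d)(h)$ depends on finitely many values $\xi_i(x)$. By multilinearity it is enough to test $f$ on the forms $x^*$.

3\. Call these elements $\xi_1,\xi_2$. The leading word of $(\operatorname{ad}\xi_1)^k(\xi_2)$ is $\xi_1^k\xi_2$. Distinct sequences of such words have distinct concatenations. So the elements $(\operatorname{ad}\xi_1)^k(\xi_2)$, $k\ge0$, freely generate an associative algebra.

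4\. Choose $n$ with $Y\subseteq H_{(n)}$. A product of $n+1$ elements of $L(H)$ vanishes on $H_{(n)}$, so iterated brackets of $n+1$ elements of $L(H)$ lie in $L_Y$. In an identity of $L_Y$, replace the variables by such brackets, on disjoint sets of new variables. The result is a non-zero multilinear identity of $L(H)$. $\Box$

We shall use linearization in the following form. Let $f\in K\langle X\rangle$ be non-zero and *multihomogeneous*, that is, homogeneous of some degree $d_x$ in each letter $x$. Substitute $\sum_{j=1}^{d_x}\lambda_{x,j}y_{x,j}$ for $x$, where the $\lambda_{x,j}$ are commuting indeterminates. The coefficient of $\prod\lambda_{x,j}$ is a multilinear polynomial $f^{lin}$ in the $y_{x,j}$. Each of its words comes from a single word of $f$, so $f^{lin}\neq0$ in every characteristic.

### 1.3. The free and cofree case

**Proposition 5.** *Let $H$ be free and cofree, and assume that $L(H)$ satisfies an identity. Then either $H=K$, or $char(K)=0$ and $H=K[w]$ with $w$ primitive.*

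**Proof.** Let $H=K\langle X\rangle$, with $X\ne\emptyset$. If $char(K)=p>0$, we look for a contradiction, so by lemma 4-2 we may then assume that $K$ is algebraically closed.

Let $U$ be the unital subalgebra of $H^*$ generated by $L(H)$, and $J=U^\perp\subseteq H^{+2}$. As $U$ is a subalgebra, $J$ is a coideal. For $\xi_1,\dots,\xi_k\in L(H)$,
$$(\xi_1\cdots\xi_k)(ab)=\sum_{P\subseteq\{1,\dots,k\}}\Big(\prod_{i\in P}\xi_i\Big)(a)\ \Big(\prod_{i\notin P}\xi_i\Big)(b),$$
so $J$ is an ideal containing all commutators. Thus $C=H/J$ is a commutative connected Hopf algebra, different from $K$. It is cofree by lemma 1.

Products of at least two elements of $L(H)$ vanish on $Prim(C)$. As $U$ separates the points of $C$, it follows that $L(H)$ separates the points of $Prim(C)$. In particular $Prim(C)\cap C^{+2}=(0)$. If $\dim Prim(C)\ge2$, lemma 2, applied to $C$, and lemma 4-3 contradict the hypothesis. So $Prim(C)=Kw$ for some $w\neq0$.

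*First case: $char(K)=0$.* By lemma 1, the elements $w^n/n!$ form a basis of $C$. As $J\subseteq H^{+2}$, the set $X$ has one element. So $H$ is a polynomial algebra in one variable with an infinite-dimensional quotient $C$. Hence $H=C=K[w]$.

*Second case: $char(K)=p$.* The abelianization $A=K[X]$ of $H$ is cofree by lemma 1, and maps onto $C$. Let $u\in A$ be a non-zero primitive element of minimal polynomial degree. It is not a $p$-th power, since its $p$-th root would be primitive, $A\otimes A$ being reduced. So $\partial u\ne0$ for some partial derivative $\partial$.

Choose $q_1,q_2\in A^+$ with $\tilde\Delta(q_i)=u\otimes u^{p^i}$. The elements $u^{p^i}$ are primitive and lie in $A^{+2}$, so they vanish in $C$. The images of $q_1,q_2$ therefore lie in $Kw$, and a non-trivial linear combination $q$ of $q_1,q_2$ vanishes in $C$. Hence
$$q\in A^{+2},\qquad\tilde\Delta(q)=u\otimes v,\qquad 0\ne v\in Ku^p+Ku^{p^2}.$$
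As $A$ is commutative, both convolution products $\omega=S*\partial$ and $\omega=\partial*S$ satisfy $\omega(ab)=\varepsilon(a)\omega(b)+\omega(a)\varepsilon(b)$. So they vanish on $q$. Since $\partial v=0$, this reads
$$\partial q=0,\qquad \partial q-(\partial u)v=0.$$
Then $(\partial u)v=0$, which is impossible in the domain $A$. $\Box$

## 2. Self-duality of free Hopf algebras

### 2.1. Formal pairings

Without a grading, equations (1) need not give a terminating recursion. We solve them in formal series, by an obstruction argument of the kind used in the deformation theory of bialgebras [GS].

**Proposition 6.** *Let $H=K\langle X\rangle$ be a Hopf algebra, $R$ a commutative $K$-algebra and $s:X\times X\to R$ a map. There is a unique Hopf pairing $\beta$ with values in $R[[t]]$ such that $\beta\equiv\varepsilon\otimes\varepsilon\pmod t$ and $\beta(x,y)=t\,s(x,y)$ for $x,y\in X$. If $s$ is symmetric, so is $\beta$.*

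**Proof.** *Uniqueness.* Both $\beta(H^+,H)$ and $\beta(H,H^+)$ lie in $tR[[t]]$. So if two solutions agree modulo $t^n$, with $n\ge1$, then by (1) they agree modulo $t^{n+1}$ on $H^{+2}\times H$ and on $H\times H^{+2}$. Their values on the other pairs of words are prescribed. This proves uniqueness, and the symmetry follows by transposition.

*Existence.* Consider the bilinear maps $\gamma:H\times H\to R[t]$ such that $\gamma(1,-)=\gamma(-,1)=\varepsilon$, $\gamma\equiv\varepsilon\otimes\varepsilon\pmod t$, and $\gamma=ts$ on $X\times X$. All of them satisfy (1) modulo $t$. Assume that $\gamma$ satisfies (1) modulo $t^n$, and put
$$E(a,b;c)=\gamma(ab,c)-\sum\gamma(a,c_1)\gamma(b,c_2),$$
$$E'(a;c,d)=\gamma(a,cd)-\sum\gamma(a_1,c)\gamma(a_2,d).$$
These lie in $t^nR[t]$ and vanish if one argument is $1$. We now compute modulo $t^{n+1}$. The product of $E$ or $E'$ with a value of $\gamma$ having an argument in $H^+$ is then zero.

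Let $a,b,a',c,d\in H^+$. Expanding $\gamma(aba',c)$ in two ways gives
$$E(ab,a';c)\equiv\gamma(aba',c)-\sum\gamma(a,c_1)\gamma(b,c_2)\gamma(a',c_3)\equiv E(a,ba';c).$$
So, for non-empty words $a,b$, the class of $E(a,b;c)$ depends only on $ab$ and $c$. Likewise, for non-empty words $c,d$, the class of $E'(a;c,d)$ depends only on $a$ and $cd$. Expanding $\gamma(ab,cd)$ in two ways gives
$$E(a,b;cd)\equiv\gamma(ab,cd)-\sum\gamma(a_1,c_1)\gamma(a_2,d_1)\gamma(b_1,c_2)\gamma(b_2,d_2)\equiv E'(ab;c,d).$$
Consequently there is a bilinear map $e:H\times H\to R$, zero on $X\times X$ and when one argument is $1$, such that for all non-empty words
$$t^ne(ab,c)\equiv E(a,b;c),\qquad t^ne(a,cd)\equiv E'(a;c,d).$$
For arguments in $H^+$, replacing $\gamma$ by $\gamma-t^ne$ does not change the right-hand sides of (1) modulo $t^{n+1}$. So $\gamma-t^ne$ satisfies (1) modulo $t^{n+1}$. We let $\beta$ be the $t$-adic limit of these corrections. $\Box$

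Let $\xi_x:H\to R$ be the linear map that vanishes on $K+H^{+2}$ and satisfies $\xi_x(y)=s(x,y)$ for $y\in X$. By (1), $\beta(x,-)\equiv t\xi_x\pmod{t^2}$. Hence, for any word,
$$\beta(x_1\cdots x_m,-)\equiv t^m\,\xi_{x_1}\cdots\xi_{x_m}\pmod{t^{m+1}}.\tag{2}$$

### 2.2. The generic pairing

In this subsection, $s$ is the generic symmetric matrix. That is, $R$ is the polynomial ring in indeterminates $s(x,y)=s(y,x)$. Let $k$ be its field of fractions.

**Lemma 7.** *Assume that $H=K\langle X\rangle$ is connected and that $L(H)$ satisfies no identity. Then the $\xi_x$, $x\in X$, freely generate a $k$-subalgebra of $\operatorname{Hom}_K(H,k)$.*

**Proof.** Suppose that $f(\xi)=0$, with $f\neq0$; then $f$ is not constant. Clearing denominators, we may assume that $f\in R_0\langle Y\rangle$, where $Y\subseteq X$ is finite and $R_0=K[s(x,y)\mid x,y\in Y]$. Let $f_0$ be a non-zero multihomogeneous component of $f$ of maximal total degree, with degrees $d_x$.

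Expand $f_0^{lin}$ along a $K$-basis of $R_0$, and apply lemma 4-4 to a non-zero coefficient. This gives elements $\eta_{x,j}\in L_Y$, $1\le j\le d_x$, with $f_0^{lin}(\eta)\neq0$.

Define an $R_0$-algebra morphism $R\to R_0[\lambda_{x,j}]$ by
$$s(x,y)\mapsto\sum_j\lambda_{x,j}\eta_{x,j}(y)\quad(x\in Y,\ y\notin Y),\qquad s(x,y)\mapsto0\quad(x,y\notin Y).$$
For $x\in Y$, it sends $\xi_x$ to $\xi_x^0+\sum_j\lambda_{x,j}\eta_{x,j}$, where $\xi_x^0$ takes its values in $R_0$. As $f_0$ has maximal total degree, the coefficient of $\prod\lambda_{x,j}$ in the image of $f(\xi)$ is $f_0^{lin}(\eta)\neq0$. This is a contradiction. $\Box$

**Theorem 8.** *Let $H$ be a connected, free, noncommutative Hopf algebra. The following conditions are equivalent:*

1. *$L(H)$ satisfies no identity.*
2. *For some field extension $F$ of $K$, the Hopf $F$-algebra $F\otimes H$ has a non-degenerate symmetric Hopf pairing.*
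3. *For some field extension $F$ of $K$, $F\otimes H$ is self-dual.*

*If $K$ is algebraically closed and $Card(K)>\dim H$, one can take $F=K$.*

**Proof.** $1\Rightarrow2$. Put $F=k((t))$ and extend the generic pairing $\beta$ of proposition 6 to $F\otimes H$. It is symmetric. Let $a=\sum c_uu$ be a non-zero $F$-linear combination of words, and $m=\min(\operatorname{val}_t(c_u)+|u|)$. Let $\bar c_u$ be the coefficient of $t^{m-|u|}$ in $c_u$, and $f=\sum\bar c_uu\in k\langle X\rangle$. Then $f\ne0$. By (2), the coefficient of $t^m$ in $\beta(a,-)$ is $f(\xi)$, which is non-zero by lemma 7.

$2\Rightarrow3$ is trivial.

$3\Rightarrow1$. By lemma 4-2, we may assume that $F=K$. We use Cohn's theorem that two non-commuting elements of a free algebra over a field freely generate a subalgebra [Co, §6.7].

We claim that $Prim(H)$ is not abelian. Suppose it is, and take $0\ne g\in Prim(H)$. We show by induction on $n$ that $g$ commutes with $H_{(n)}$. If $z\in H_{(n)}\cap H^+$, the induction hypothesis gives
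$$\tilde\Delta([g,z])=[g\otimes1+1\otimes g,\tilde\Delta(z)]=0.$$
So $[g,z]$ is primitive, and $[g,[g,z]]=0$. By Cohn's theorem, $[g,z]=0$. Hence $g$ is central, whereas the center of $H$ is $K$. This proves the claim.

Thus two primitive elements freely generate a subalgebra of $H$. If $\beta$ is a non-degenerate Hopf pairing, then $a\mapsto\beta(a,-)$ is an injective algebra morphism $H\to H^*$ sending $Prim(H)$ into $L(H)$. We conclude by lemma 4-3.

*The last assertion.* Take the pairing $\beta$ constructed above. For each finite set $P$ of words, choose a non-zero minor of size $Card(P)$ in the matrix $(\beta(u,v))$, where $u\in P$ and $v$ is any word. Let $A\subseteq F$ be the $K$-algebra generated by all the $\beta(u,v)$ and the inverses of these minors. Then $\dim_KA\le\dim H<Card(K)$.

Let $\mathfrak m$ be a maximal ideal of $A$. By a classical argument of Amitsur, $A/\mathfrak m$ is algebraic over $K$: for a transcendental $z$, the elements $(z-\lambda)^{-1}$, $\lambda\in K$, would be linearly independent. So $A/\mathfrak m=K$. The reduction of $\beta$ modulo $\mathfrak m$ is a symmetric Hopf pairing. It is non-degenerate, as the chosen minors remain invertible. $\Box$

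**Corollary 9.** *Every free and cofree Hopf algebra $H$ has a non-degenerate symmetric Hopf pairing after an extension of the base field. No extension is needed if $K$ is algebraically closed and $Card(K)>\dim H$, for example if $K=\mathbb C$ and $\dim H$ is countable.*

**Proof.** In characteristic zero, $K[w]$ has the pairing $\beta(w^m,w^n)=n!\,\delta_{m,n}$. The case $H=K$ is trivial. In all other cases $L(H)$ satisfies no identity, by proposition 5. Then $H$ has more than one generator, and theorem 8 applies. $\Box$

**Remark.** If $H$ is finitely generated, $L(H)$ is finite-dimensional and satisfies a standard (alternating) identity. If $H$ is cocommutative, $L(H)$ is abelian. In both cases, a connected, free, noncommutative $H$ is not self-dual.

## 3. Triangular Hopf algebras

### 3.1. Triangular systems

The next definition is modelled on Sullivan algebras. Triangular coproducts on free algebras also appear in [ZSL].

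**Definition 10.** A *triangular system* of a connected Hopf algebra $H$ is a free generating set $X\subseteq H^+$ admitting a well-order such that, for all $x\in X$, $\tilde\Delta(x)$ involves only letters $y<x$. We call $H$ *triangular* if it has such a system. A subset $Y\subseteq X$ is *closed* if $K\langle Y\rangle$ is a Hopf subalgebra.

By induction along $X$, we choose *weights* $\operatorname{wt}(x)\in\mathbb Z_{>0}$, extended additively to words, such that
$$\tilde\Delta(x)\in Vect\big(u\otimes v\mid u,v\text{ non-empty words},\ \operatorname{wt}(u)+\operatorname{wt}(v)<\operatorname{wt}(x)\big).\tag{3}$$
Unions of closed sets are closed. By induction on the weight, each letter belongs to a finite closed set.

**Examples.**

1. A graded connected free Hopf algebra $H$ has homogeneous free generators [YZ, Lemma 2.6]. Ordered by degree, they form a triangular system.
2. Any Hopf subalgebra $A$ of such an $H$ is triangular. Indeed, the leading homogeneous components of the elements of $A$ span a graded Hopf subalgebra of $H$, which is free by [YZ, Theorem A]. Lifts to $A^+$ of its homogeneous free generators freely generate $A$. The reduced coproduct of a lift of degree $n$ involves only lifts of degree $<n$.
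3. Let $c$ be a cocycle of a connected Hopf algebra $A$. The free product $A*K[y]$, with $\varepsilon(y)=0$ and $\tilde\Delta(y)=c$, is a connected Hopf algebra. We say that $y$ is *adjoined along* $c$. This preserves triangularity.

**Lemma 11.** *A triangular cofree Hopf algebra $H$ of uncountable dimension $\kappa$ has a triangular system containing $\kappa$ primitive elements.*

**Proof.** Let $X$ be a triangular system; then $Card(X)=\kappa$. Any $Z\subseteq X$ lies in a closed set $Y$, of cardinality at most $Card(Z)+\aleph_0$, such that $K\langle Y\rangle$ is cofree. To see this, first enlarge $Z$ to a closed set. Then add enough letters to make all its cocycles coboundaries. Repeat countably many times and apply lemma 1.

We can therefore write $X$ as a strictly increasing union of closed sets $X_\alpha$, $\alpha<\kappa$, with $K\langle X_\alpha\rangle$ cofree and $Card(X_\alpha)\le Card(\alpha)+\aleph_0$. Here $X_0=\emptyset$, and we take unions at limit ordinals.

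Choose $y_\alpha\in X_{\alpha+1}\setminus X_\alpha$ of minimal weight. By (3), $\tilde\Delta(y_\alpha)$ is a cocycle of $K\langle X_\alpha\rangle$. So it equals $\tilde\Delta(z_\alpha)$ for some $z_\alpha\in K\langle X_\alpha\rangle^+$. Well-order $X$ by the stage at which a letter appears, then by weight. The substitution $y_\alpha\mapsto y_\alpha-z_\alpha$ changes each letter by a polynomial in earlier letters. It therefore gives a new triangular system, in which all the $y_\alpha-z_\alpha$ are primitive. $\Box$

### 3.2. Self-duality over the base field

In this subsection, $X$ is a triangular system of $H$.

**Lemma 12.** *For any commutative $K$-algebra $R$, every map $s:X\times X\to R$ extends to a unique $R$-valued Hopf pairing. It is symmetric if $s$ is.*

**Proof.** Let $\beta$ be a Hopf pairing. For $x\in X$ and $c,d\in H^+$,
$$\beta(x,cd)=\sum\beta(x',c)\beta(x'',d),\qquad\text{where }\tilde\Delta(x)=\sum x'\otimes x''.\tag{4}$$
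Moreover $\beta(uv,-)=\beta(u,-)\beta(v,-)$. By (3), these rules determine $\beta(u,-)$ from the values on $X\times X$, by induction on the weight of the word $u$. This gives uniqueness, hence symmetry. The same induction shows that the pairing of proposition 6 takes its values in $R[t]$. Setting $t=1$ gives existence. $\Box$

**Lemma 13.** *Let $Y\subseteq X$ be closed, such that $L_Y$ satisfies no identity. Let $\beta_0$ be a symmetric $K$-valued Hopf pairing on $K\langle Y\rangle$, and $0\ne a\in K\langle Y\rangle$. There is a closed set $Y'\supseteq Y$, with $Y'\setminus Y$ finite, and a symmetric $K$-valued Hopf pairing on $K\langle Y'\rangle$ that extends $\beta_0$ and does not have $a$ in its kernel.*

**Proof.** We may assume that $a\notin K$. Let $a_0$ be a non-zero multihomogeneous component of $a$ of maximal weight $m$, with degrees $d_x$. Choose $\eta_{x,j}\in L_Y$, $1\le j\le d_x$, and $c\in H$ such that $a_0^{lin}(\eta)(c)\ne0$.

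Let $R=K[\lambda_{x,j}]$, where $\lambda_{x,j}$ has weight $\operatorname{wt}(x)$. By lemma 12, there is a symmetric $R$-valued Hopf pairing $\beta$ on $H$ with the following values on the letters:
$$\beta(x,y)=\begin{cases}\beta_0(x,y)&\text{if }x,y\in Y,\\ \sum_j\lambda_{x,j}\eta_{x,j}(y)&\text{if }x\in Y,\ y\notin Y,\\ 0&\text{if }x,y\notin Y.\end{cases}$$
By uniqueness, it extends $\beta_0$.

Using (3) and (4), an induction on the weight gives two facts:

- for a word $u$ in $Y$, the values of $\beta(u,-)$ have weight at most $\operatorname{wt}(u)$;
- for $x\in Y$, the part of $\beta(x,-)$ of weight $\operatorname{wt}(x)$ is $\sum_j\lambda_{x,j}\eta_{x,j}$.

So the polynomial $P=\beta(a,c)$ has weight at most $m$, and the coefficient of $\Lambda=\prod\lambda_{x,j}$ in $P$ is $a_0^{lin}(\eta)(c)\ne0$. As $\Lambda$ has weight $m$, no other monomial of $P$ is divisible by $\Lambda$.

Now take the alternating sum of the values of $P$ at the points with all coordinates in $\{0,1\}$. Monomials missing a variable contribute zero, so the sum is $\pm a_0^{lin}(\eta)(c)\ne0$. Hence $P$ is non-zero at one of these points; this is a simple case of the Combinatorial Nullstellensatz [Al]. We specialize $\beta$ at that point, and obtain $Y'$ by adding to $Y$ a finite closed set containing the letters of $c$. $\Box$

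**Proposition 14.** *Assume that $\kappa=Card(X)$ is infinite, and that $L_Y$ satisfies no identity for every closed $Y$ of cardinality $<\kappa$. Then any symmetric Hopf pairing on $K\langle Y_0\rangle$, with $Y_0$ finite and closed, extends to a non-degenerate symmetric Hopf pairing on $H$.*

**Proof.** Enumerate the finite sets of words as $(P_\alpha)_{\alpha<\kappa}$. We build an increasing family of closed sets $Y$ with compatible symmetric pairings, starting from $Y_0$ and taking unions at limit ordinals. Each step adds finitely many letters, so $Card(Y)<\kappa$ throughout.

At step $\alpha$, enlarge $Y$ to contain the letters of $P_\alpha$, and extend the pairing by lemma 12. If $Vect(P_\alpha)$ contains a non-zero element of the kernel, apply lemma 13 to it. This strictly decreases the intersection of $Vect(P_\alpha)$ with the kernel. After finitely many applications the intersection is zero, and it remains zero under later extensions. The union of all these pairings is defined on $H$ and is non-degenerate. $\Box$

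**Theorem 15.** *Let $H$ be a triangular Hopf algebra over any field.*

1. *If $H$ is noncommutative and of countable dimension, it is self-dual if, and only if, $L(H)$ satisfies no identity. The pairing can then be chosen symmetric.*
2. *If $H$ is cofree, of any dimension, it has a non-degenerate symmetric Hopf pairing.*

**Proof.** 1. The condition is necessary by theorem 8. If it holds, $X$ is infinite, and proposition 14 applies by lemma 4-4.

2\. In at most countable dimension, use proposition 5 and the first point; the two exceptions were treated in corollary 9. If $\dim H=\kappa$ is uncountable, choose $X$ as in lemma 11. Let $Y$ be closed, of cardinality $<\kappa$, and take distinct primitive letters $x_1,x_2\notin Y$. The space $L_Y$ is a Lie algebra, being the kernel of the restriction $L(H)\to L(K\langle Y\rangle)$. It contains $x_1^*$ and $x_2^*$, so it satisfies no identity, by lemmas 2 and 4-3. Proposition 14 applies. $\Box$

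**Remarks.**

1. Every cofree Hopf subalgebra of a graded connected free Hopf algebra is self-dual over the base field, whether it is homogeneous or not. This covers the images of all Hopf algebra endomorphisms of $\mathbf{FQSym}$.
2. Cofreeness is not necessary. Let $H=\mathbf{FQSym}*K[v]$, with $v$ primitive of degree $1$. As $H$ maps onto $\mathbf{FQSym}$, $L(H)$ contains $L(\mathbf{FQSym})$, so $H$ is self-dual. Let $x$ span the component of degree $1$ of $\mathbf{FQSym}$. The cocycle $x\otimes v$ is not a coboundary, because $\tilde\Delta(xv)=\tilde\Delta(vx)=x\otimes v+v\otimes x$. So $H$ is not cofree. Its graded dual is cofree, so $H$ has no homogeneous non-degenerate Hopf pairing.

### 3.3. Isomorphisms of triangular cofree Hopf algebras

We use the back-and-forth method of Cantor and Fraïssé. A *finite extension* of a connected Hopf algebra is obtained from it by adjoining, successively, finitely many generators along cocycles. If $T\subseteq T'$ are closed subsets of a triangular system and $T'\setminus T$ is finite, then $K\langle T'\rangle$ is a finite extension of $K\langle T\rangle$.

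**Lemma 16.** *Let $H$ be cofree, with a triangular system $X$. Let $Y\subseteq X$ be closed, with infinitely many primitive elements in $X\setminus Y$. Let $\theta:A\to K\langle Y\rangle$ be a Hopf algebra isomorphism, and $B$ a finite extension of $A$. There is a closed set $T\supseteq Y$, with $T\setminus Y$ finite, and an injective Hopf algebra morphism $f:B\to K\langle T\rangle$ extending $\theta$, such that $K\langle T\rangle$ is a finite extension of $f(B)$. Moreover, $T$ can be chosen to contain any given finite subset of $X$.*

**Proof.** The conclusion is preserved when a finite closed set is added to $T$, which gives the last assertion. We proceed by induction on the number of adjoined generators, starting with $T=Y$ and $f=\theta$.

Assume that $f$ and $T$ are constructed for $B$, and adjoin $y$ to $B$ along $c$. As $H$ is cofree, $(f\otimes f)(c)=\tilde\Delta(z)$ for some $z\in H^+$. Enlarge $T$ so that $z\in K\langle T\rangle$. Choose a primitive letter $x\notin T$, and put $f(y)=x+z$. This defines a Hopf algebra morphism on $B*K[y]$. Moreover
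$$K\langle T\cup\{x\}\rangle=K\langle T\rangle*K[x+z],$$
so the morphism is injective. Finally, $K\langle T\cup\{x\}\rangle$ is obtained from $f(B)*K[x+z]$ by adjoining the same generators that give $K\langle T\rangle$ from $f(B)$. $\Box$

For a set $D$, we construct a graded Hopf algebra $H_D$ as follows. Start with $K\langle D\rangle$, the elements of $D$ being primitive of degree $1$. For $n=2,3,\dots$ in turn, adjoin generators of degree $n$ along cocycles of degree $n$ whose classes form a basis modulo coboundaries. A cocycle of degree $n$ involves only generators of degree $<n$, so the union $H_D$ is cofree by lemma 1. It is triangular, and $\dim H_D=Card(D)$ if $D$ is infinite.

**Theorem 17.** *Let $H$ be a triangular cofree Hopf algebra over any field. Assume that $\dim H$ is uncountable, or that $H$ has a triangular system with infinitely many primitive elements. Then $H\cong H_D$, where $Card(D)=\dim H$. In particular, $H$ admits a connected grading, and two such Hopf algebras are isomorphic if, and only if, they have the same dimension.*

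**Proof.** Put $\kappa=\dim H$. By hypothesis or by lemma 11, $H$ and $H_D$ have triangular systems $X$ and $X'$ of cardinality $\kappa$, each containing $\kappa$ primitive elements.

Let $\theta:K\langle Y\rangle\to K\langle Y'\rangle$ be an isomorphism, where $Y\subseteq X$ and $Y'\subseteq X'$ are closed, of cardinality $<\kappa$. Put $T_0=Y$, $T'_0=Y'$ and $f_0=\theta$. Apply lemma 16 alternately in $H$ and in $H_D$, each time to the inverse of the last embedding obtained. This gives increasing sequences of closed sets, growing by finitely many letters at each step, and embeddings
$$f_n:K\langle T_n\rangle\to K\langle T'_n\rangle,\qquad g_n:K\langle T'_n\rangle\to K\langle T_{n+1}\rangle,$$
such that $g_nf_n$ and $f_{n+1}g_n$ are the inclusions. The $f_n$ therefore glue to an isomorphism
$$K\Big\langle\bigcup T_n\Big\rangle\longrightarrow K\Big\langle\bigcup T'_n\Big\rangle$$
extending $\theta$. At most countably many letters have been added on each side, and we can require them to include any given countable sets of letters.

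*Conclusion.* If $\kappa$ is countable, start with $Y=Y'=\emptyset$ and exhaust $X$ and $X'$. Otherwise, enumerate $X$ and $X'$ by $\kappa$ and iterate the construction. At step $\alpha$ we include the $\alpha$-th letters of both systems, and at limit ordinals we take unions. The closed sets at step $\alpha$ have cardinality at most $Card(\alpha)+\aleph_0<\kappa$, so the construction applies at every step. The union is an isomorphism from $H$ to $H_D$. $\Box$

**Corollary 18.** *Over any field, $\mathbf{FQSym}$ is, up to isomorphism, the only cofree Hopf algebra of countable dimension having a triangular system with infinitely many primitive elements. A Hopf algebra embeds in $\mathbf{FQSym}$ if, and only if, it is triangular, of at most countable dimension.*

**Proof.** $\mathbf{FQSym}$ is graded, free and cofree [AS]; the bases that show this are defined over $\mathbb Z$. In degree $n$, the dimension of its space of primitive elements and the codimension of its space of decomposable elements both equal the number $c_n$ of connected permutations. As $c_n/n!\to1$ [Ct], we have $2c_n>n!$ for large $n$. So every large degree contains a primitive element that is not decomposable. A homogeneous basis of a complement of the decomposable elements, containing these elements, is a triangular system. Theorem 17 gives the first assertion.

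Hopf subalgebras of $\mathbf{FQSym}$ are triangular, by example 2. Conversely, let $H$ be triangular, of at most countable dimension. Adjoin to it infinitely many primitive generators, indexed by $\mathbb N$. Then adjoin generators along a basis of the cocycles, and repeat this operation countably many times. The union is cofree by lemma 1, hence isomorphic to $\mathbf{FQSym}$. $\Box$

**Remark.** We do not know whether every free and cofree Hopf algebra is isomorphic to some $H_D$, and we know no counterexample. Two cases remain: non-triangular Hopf algebras, if there are any, and those of countable dimension whose triangular systems all have finitely many primitive elements. Corollary 9 applies in both cases, and theorem 15 in the second.
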